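# The Frölicher–Nijenhuis calculus of cubical forms in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blohmann constructed a Cartan calculus on the cubical forms of an object in a cartesian tangent category with scalar multiplication, assuming that the scalars have no 2-torsion. We construct the full Frölicher–Nijenhuis calculus, in which vector fields are replaced by vector-valued forms of all degrees, with no assumption on torsion. Its bracket relations need neither products nor a scalar multiplication. It acts on a canonical subalgebra of the cubical forms, which is the whole algebra when there is no 2-torsion. For smooth affine schemes over any ring, we show that the result is optimal and recover the algebraic de Rham complex with all its derivations. We also compare cubical and de Rham forms in all degrees.

## 1. Introduction

### 1.1 Known results

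Cruttwell and Lucyshyn-Wright [CLW] constructed the exterior derivative of forms $T^nX\to E$ in a tangent category. Aintablian and Blohmann [AB] introduced scalar multiplication by a ring object $R$ and obtained a Cartan calculus on Lie–Rinehart forms. For cubical forms the best result is the following.

**Theorem** (Blohmann [B, Theorem 3.13]). *In a cartesian tangent category with scalar $R$-multiplication, the differential cubical forms on $X$ form a commutative differential graded algebra (CDGA). If $R$ has no 2-torsion, this algebra and the vector fields on $X$ form a Cartan calculus.*

On a manifold, the Cartan calculus is the lowest-degree part of the calculus of Frölicher and Nijenhuis [FN], [KMS, §8]. For microlinear spaces, Nishimura defined the insertion and the bracket of vector-valued forms. He proved the Jacobi identity and the relation $[\mathcal L_K,\mathcal L_L]=\mathcal L_{[K,L]}$ [N2, N3, N4]. His setting has function spaces, microlinearity and real scalars, which a tangent category need not have. In tangent categories, Cruttwell and Lanfranchi [CL] use vector-valued forms to prove a Bianchi identity for Ehresmann connections. To my knowledge, the Frölicher–Nijenhuis calculus has not been constructed in tangent categories, even in characteristic zero.

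### 1.2 Definitions

Let $\mathcal C$ be a Rosický tangent category with structure $(T,\pi,0,+,\lambda,\tau)$, as in [B, Definition 2.10]. Let $X$ be an object, and let $T_nX$ be the $n$-th fibre power of $TX\to X$. "Element" always means generalized element.

A **coefficient ring** is a presheaf $\mathcal O$ of commutative rings on $\mathcal C$ with a natural additive map $D:\mathcal O(Y)\to\mathcal O(TY)$ satisfying the following conditions, where pullback is written as composition:

- **(D1)** $Df(x+y)=Df(x)+Df(y)$;
- **(D2)** $DDf\circ\tau=DDf$ and $DDf\circ\lambda=Df$;
- **(D3)** $D(fg)=Df\,(g\circ\pi)+(f\circ\pi)\,Dg$.

The setting of [B] gives an example, with $\mathcal O=\operatorname{Hom}(-,R)$ and $Df=\eta\circ Tf$, where $\eta:TR\to R$ is the fibre projection [B, 2.23, 2.26, 2.32]. We call this the **scalar case**.

We use two kinds of **cubical forms**.

- $\Omega^n_{\rm cub}$ consists of the antisymmetric $\omega\in\mathcal O(T^nX)$ with $D\omega\circ\lambda_{T^{n-1}X}=\omega$. In the scalar case these are Blohmann's differential cubical forms.
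- $\mathcal V^n_{\rm cub}$ consists of the antisymmetric morphisms $K:T^nX\to TX$ over $X$ with $TK\circ\lambda_{T^{n-1}X}=\lambda_X\circ K$.

For $n=0$ there is no condition, so we get functions and vector fields.

A cubical form $\Phi$ of either kind and of degree $n\ge2$ is **reduced** if $\Phi\circ\lambda_{T^{n-2}X}=0$. It is **alternating** if, for all $m\geq0$, it vanishes on every element $\xi\in T^mT^nX$ fixed by $T^m\tau_{T^{n-2}X}$. Here vanishing means $D^m\omega\circ\xi=0$, respectively that $T^mK$ agrees on $\xi$ with $T^m$ of the zero form. Forms of degree at most 1 count as both reduced and alternating. Since $\tau\lambda=\lambda$, we have
$$\Omega_{\rm alt}\subset\Omega_{\rm red}\subset\Omega_{\rm cub},\qquad \mathcal V_{\rm alt}\subset\mathcal V_{\rm red}\subset\mathcal V_{\rm cub}.$$

The letters $K,L,M$ denote vector-valued forms of degrees $k,l,m$, and we put $k'=k-1$, and so on. A graded Lie algebra is a graded abelian group with a biadditive, graded antisymmetric bracket satisfying the graded Jacobi identity.

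### 1.3 New results

**Theorem A.** *Let $\mathcal C$ be any Rosický tangent category and $\mathcal O$ any coefficient ring. Let $(\Omega,\mathcal V)$ be either $(\Omega_{\rm red},\mathcal V_{\rm red})$ or $(\Omega_{\rm alt},\mathcal V_{\rm alt})$.*

1. *$\Omega_{\rm cub}$ is a CDGA and $\Omega$ is a sub-CDGA. If $\mathcal O$ has no 2-torsion, then $\Omega=\Omega_{\rm cub}$.*

2. *There are biadditive operations $[K,L]\in\mathcal V^{k+l}$ and $\iota_KL\in\mathcal V^{k+l-1}$, the first extending the bracket of vector fields, with the following property. Put $[K,L]^\wedge=\iota_KL-(-1)^{k'l'}\iota_LK$. Let $\mathfrak D$ be the sum of two copies of $\mathcal V$, with elements $\mathbf L_K$ of degree $k$ and $\mathbf I_K$ of degree $k'$. Then $\mathfrak D$ is a graded Lie algebra under*
$$[\mathbf L_K,\mathbf L_L]=\mathbf L_{[K,L]},\qquad [\mathbf I_K,\mathbf I_L]=\mathbf I_{[K,L]^\wedge},$$
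$$[\mathbf L_K,\mathbf I_M]=\mathbf I_{[K,M]}-(-1)^{km'}\mathbf L_{\iota_MK}.$$

3. *$\mathfrak D$ acts on $\Omega$ by graded derivations $\mathbf L_K\mapsto\mathcal L_K$ and $\mathbf I_K\mapsto\iota_K$. Moreover*
$$d=\mathcal L_{\rm id},\qquad \mathcal L_K=[\iota_K,d],\qquad[\mathcal L_K,d]=0.$$

4. *In the scalar case, $\mathcal V$ is a graded $\Omega$-module, and $\iota_{\omega\wedge K}\alpha=\omega\wedge\iota_K\alpha$ for $\omega,\alpha\in\Omega$.*

5. *Every $K\in\mathcal V_{\rm red}$ of odd degree has a canonical square $K^{[2]}\in\mathcal V_{\rm red}$ with*
$$2K^{[2]}=[K,K],\qquad \mathcal L_K^2=\mathcal L_{K^{[2]}},\qquad [K,K^{[2]}]=0.$$

In the scalar case, restricting parts 1–4 to $\mathcal V^0$ gives a Cartan calculus in the sense of [B, Definition 3.11], for every $R$. If $R$ has no 2-torsion, this is Blohmann's theorem. Part 5 gives the Nijenhuis torsion and its Bianchi identity without dividing by 2 or 3.

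The next theorem shows that the restriction to reduced forms is necessary and that the list of operators is complete.

**Theorem B.** *Let $\mathcal C$ be the category of affine schemes over a commutative ring $\Bbbk$, with $R=\mathbb A^1$.*

1. *For $\Bbbk=\mathbb F_2$ and $X=\mathbb A^1$, the relation $[\iota_v,\iota_w]=0$ fails on $\Omega_{\rm cub}$.*
2. *Let $X=\operatorname{Spec}A$ be smooth. A form $\omega\in\Omega_{\rm cub}$ is reduced if and only if $[\iota_v,\iota_w]f^*\omega=0$ for all $f:Y\to X$ and all vector fields $v,w$ on $Y$.*
3. *For such $X$, the CDGA $\Omega_{\rm alt}$ is the algebraic de Rham complex $\Omega^\bullet_{A/\Bbbk}$. The corresponding $\mathfrak D$ is the Lie algebra of all its $\Bbbk$-linear graded derivations.*

In the scalar case, a **de Rham form** is an antisymmetric morphism $T_nX\to R$, or $T_nX\to TX$ over $X$, that is $R$-linear in each argument. Let $\mu_n:T^nX\to T_nX$ send a cube to its $n$ edges. Comparing the two notions of form is posed as a problem in [CLW, §10] and [B, §5.3].

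**Theorem C.** *In the scalar case the following hold.*

1. *Every antisymmetric morphism $T^nX\to R$ that is $R$-homogeneous in each factor lies in $\Omega^n_{\rm cub}$. Thus the additional "differential" axiom of [B] is automatic.*
2. *Suppose that all $T^m\mu_2$, $m\geq 0$, are locally surjective for some subcanonical Grothendieck topology. Then, for every $n$, pullback along $\mu_n$ is a bijection from de Rham forms onto reduced forms, of either kind. Hence de Rham forms carry the calculus of Theorem A.*

The hypothesis of part 2 holds whenever $\mu_2$ has a section, which need not be linear or symmetric. It also holds if the coequalizers proposed in [B, §5.3] are stable under pullback. I do not decide whether that stability can be dropped.

**Credit for methods.** The strong difference comes from Kock and Lavendhomme [KL]. Its use for vector-valued forms, and the six cubes in the proof of the Jacobi identity, come from Nishimura [N1, N2]. For vector fields in tangent categories, the Jacobi identity is proved in [CC1]. That lift-preserving maps are additive is from [CC2]. The sign bookkeeping is the usual passage from species to graded algebras [AM]. Lemma 5.1 adapts the Euler vector field argument for vector bundles; see [M].

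## 2. Labelled tangent bundles

For a finite set $I$ of labels, $T^IY$ denotes $T^{|I|}Y$ with its factors labelled by $I$. Different orders of the labels are identified by the action of the symmetric group.

A morphism $f:T^AY\to T^BY'$ is said to *act on the labels* $A\cup B$. For $S$ disjoint from $A\cup B$, we also write $f$ for its *prolongation* $T^Sf$. Since $T^S$ is a functor preserving the fibre powers $T_n$, identities remain true after prolongation.

The *structure maps* are:

- the renamings of labels;
- the projection $\pi_a$, which deletes the label $a$;
- the zero section $0^a$, which creates it;
- the operations $+_a$ and $-_a$, defined on pairs with the same image under $\pi_a$;
- the lift $\lambda^{ab}=\lambda_c^{ab}$, which replaces a label $c$ by two labels $a,b$.

We write $\pi_I$ for the deletion of all labels in $I$. The axioms involving $\tau$ identify the prolongation $T^A\theta_Y$ of a structure map with $\theta_{T^AY}$. Naturality therefore gives:

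**(N)** *A structure map commutes with every morphism that acts on other labels.*

Naturality also gives the interchange law for $+_a$ and $+_b$. Two arbitrary morphisms acting on disjoint labels need not commute.

The axioms for the lift read
$$\lambda^{ab}=\lambda^{ba},\qquad \pi_a\lambda_c^{ab}=0^b\pi_c,\qquad \lambda^{ab}(u+u')=\lambda^{ab}u+_a\lambda^{ab}u'.$$
The triple lift $\lambda^{abc}=\lambda_e^{ab}\lambda^{ec}$ is symmetric in $a,b,c$. Finally:

**(U)** *An element of $T^{ab}Y$ whose faces $\pi_a$ and $\pi_b$ are both zero equals $\lambda^{ab}u$ for a unique $u$.*

Write $T_pY$ for the group of elements of $TY$ over $p\in Y$. For $x\in T^{ab}Y$ over $p$ and $u\in T_pY$, put
$$x\oplus_{ab}u=x+_a\big(0^a\pi_ax+_b\lambda^{ab}u\big).$$
This operation is built from structure maps, so (N) applies to it.

**Lemma 2.1.**

(a) *We have $\oplus_{ab}=\oplus_{ba}$. This is a free action of $T_pY$, and two elements lie in the same orbit exactly when they have the same two faces.*

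(b) *If $\pi_ax=\pi_ax'$, then $(x\oplus_{ab} u)+_a(x'\oplus_{ab} u')=(x+_ax')\oplus_{ab}(u+u')$.*

(c) *If $u$ has label $c$, then $\lambda_a^{sa}(x\oplus_{ab}u)=\lambda_a^{sa}x\oplus_{ab}\lambda_c^{sc}u$.*

*Proof.* Write $x=x+_b0^b\pi_bx$. The interchange law gives
$$x\oplus_{ab}u=(x+_a0^a\pi_ax)+_b(0^b\pi_bx+_a\lambda^{ab}u)=x\oplus_{ba}u.$$
The element $e(u)=0^a\pi_ax+_b\lambda^{ab}u$ depends on $x$ only through $\pi_ax$. By interchange, $e(u+u')=e(u)+_ae(u')$. This proves (b) and shows that $\oplus_{ab}$ is an action.

The action preserves $\pi_ax$, and by symmetry $\pi_bx$. If $y$ has the same faces as $x$, the equation $y=x\oplus_{ab}u$ is equivalent to
$$\lambda^{ab}u=(y-_ax)-_b0^a\pi_ax.$$
Both faces of the right side are zero, so (U) gives a unique solution.

For (c), apply $\lambda_a^{sa}$ to $x+_b(0^b\pi_bx+_a\lambda^{ab}u)$. Then use (N), the additivity of the lift, and $\lambda_a^{sa}\lambda_c^{ab}=\lambda_c^{ab}\lambda_c^{sc}$. ∎

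Now fix $x_a,x_b,x_c\in T_pY$, and let $Q$ be the set of elements of $T^{abc}Y$ with these edges. The group
$$G_c=\{u\in T^{ec}Y:\pi_eu=x_c\},$$
with addition $+_e$, acts freely on $Q$ by $\oplus_{ab}$. Define $\nu_c:T_pY\to G_c$ by $\nu_c(t)=0^ex_c+_c\lambda^{ec}t$. Then $u\oplus_{ec}t=u+_e\nu_c(t)$, so $\nu_c$ is an injective homomorphism. Define $G_a,G_b,\nu_a,\nu_b$ in the same way.

**Lemma 2.2.** *The actions of $G_a,G_b,G_c$ on $Q$ commute. The elements $\nu_a(t),\nu_b(t),\nu_c(t)$ all act in the same way.*

*Proof.* Both $\oplus_{ab}u$ and $\oplus_{ac}u'$ preserve $\pi_ax$. Each adds to $x$, using $+_a$, a term that depends on $x$ only through $\pi_ax$. Hence they commute.

Put $y=0^a\pi_ax$. Then $\lambda_e^{ab}\nu_c(t)=0^b\pi_by+_c\lambda^{abc}t$, so
$$x\oplus_{ab}\nu_c(t)=x+_a\big(y\oplus_{bc}\lambda^{ae}t\big).$$
The right side is symmetric in $b$ and $c$, so it equals $x\oplus_{ac}\nu_b(t)$. The other cases follow by permuting labels. ∎

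## 3. The calculus before antisymmetrization

Write $D_s$ for $D$ with the new factor labelled $s$, and $D_S$ for the composite of the $D_s$ with $s\in S$. By (D2), the order does not matter. For $K:T^IX\to TX$, write $K^a$ when the output has label $a$. With $s$ a new label, define abelian groups
$$F(I)=\{\omega\in\mathcal O(T^IX): D_s\omega\circ\lambda_i^{si}=\omega\ \text{ for all }i\in I\},$$
$$V(I)=\{K:T^IX\to TX:\ \pi_aK^a=\pi_I,\ \ K^a\lambda_i^{si}=\lambda_a^{sa}K^a\ \text{ for all }i\in I\}.$$
We call the condition indexed by $i$ *linearity at $i$*. The cubical forms are the antisymmetric elements for $I=\{1,\dots,n\}$. The letter $\Phi$ denotes an element of either group.

**Lemma 3.1.** *If $\omega\in F(I)$, then $D_s\omega\in F(I\sqcup\{s\})$. Every $\Phi$ is additive in each of its labels. For distinct $i,j\in I$ and $s\notin I$,*
$$\Phi(x\oplus_{ij}u)=\Phi x+\Phi\lambda^{ij}u,\tag{3.1}$$
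$$K^a(x\oplus_{si}u)=K^ax\oplus_{sa}Ku,\tag{3.2}$$
$$D_s\omega(x\oplus_{si}u)=D_s\omega(x)+\omega(u).\tag{3.3}$$

*Proof.* Linearity of $D_s\omega$ at $s$ is (D2). At $i$ we have
$$D_tD_s\omega\circ\lambda_i^{ti}=D_s(D_t\omega\circ\lambda_i^{ti})=D_s\omega.$$
By (D1),
$$\omega(x+_iy)=D_s\omega(\lambda^{si}x+_s\lambda^{si}y)=\omega(x)+\omega(y).$$
By (N),
$$\lambda^{sa}K^a(x+_iy)=K^a\lambda^{si}x+_sK^a\lambda^{si}y=\lambda^{sa}(Kx+Ky),$$
and $\lambda$ is monic by (U). This proves additivity, and in particular $\Phi0^i=0$.

Equations (3.1) and (3.2) now follow by expanding the definition of $\oplus$. Equation (3.3) is (3.1) for $D_s\omega$. ∎

From now on, different operands have disjoint sets of labels. Let $K\in V(I)$ and $L\in V(J)$. By (N), the morphisms $L^bK^a$ and $K^aL^b$ both have the faces $K^a\pi_J$ and $L^b\pi_I$. By Lemma 2.1 there is a unique $\{K,L\}:T^{I\sqcup J}X\to TX$ over $X$ with
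$$L^bK^a=K^aL^b\oplus_{ab}\{K,L\}.\tag{3.4}$$
For vector fields, (3.4) is the definition of the Lie bracket in [B]. We also put
$$\Phi\circ_iK=\Phi K^i,\qquad \{K,\omega\}=D_a\omega\circ K^a,\qquad \alpha\cdot\beta=(\alpha\pi_J)(\beta\pi_I),$$
where $i$ is a label of $\Phi$, $\alpha\in F(I)$ and $\beta\in F(J)$.

**Lemma 3.2.** *These operations are biadditive, commute with renaming, and take values in $F$ or $V$.*

*Proof.* Compatibility with renaming is clear. Biadditivity of $\{K,L\}$ follows from (N) and Lemma 2.1(b). For the other operations it follows from Lemma 3.1 and the definitions.

For a label $j$ of $K$ we have $K^i\lambda^{sj}=\lambda^{si}K^i$. For a label $j\ne i$ of $\Phi$ we have $K^i\lambda^{sj}=\lambda^{sj}K^i$. In both cases, linearity of $\Phi$ gives linearity of $\Phi\circ_iK$ at $j$. This also covers $\{K,\omega\}=D_a\omega\circ_aK$.

For $i\in I$ we have
$$L^bK^a\lambda^{si}=\lambda^{sa}L^bK^a,\qquad K^aL^b\lambda^{si}=\lambda^{sa}K^aL^b.$$
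Compare (3.4) precomposed with $\lambda^{si}$ to (3.4) postcomposed with $\lambda^{sa}$. Lemma 2.1(c) and freeness give $\{K,L\}^c\lambda^{si}=\lambda^{sc}\{K,L\}^c$. The labels in $J$ are treated symmetrically.

Finally, (D3) gives
$$D_s(\alpha\cdot\beta)=D_s\alpha\cdot\beta+\alpha\cdot D_s\beta.\tag{3.5}$$
Compose with $\lambda^{si}$ for $i\in I$. The first term becomes $\alpha\cdot\beta$. The second vanishes, since $\pi_s\lambda^{si}=0^i\pi_i$ and $\alpha0^i=0$. Again $J$ is symmetric. ∎

**Proposition 3.3.** *The following identities hold.*

(a) *$\{K,L\}=-\{L,K\}$, and $\{K,\{L,\Phi\}\}-\{L,\{K,\Phi\}\}=\{\{K,L\},\Phi\}$.*

(b) *$\{K,\Phi\circ_iM\}=\{K,\Phi\}\circ_iM+\Phi\circ_i\{K,M\}$.*

(c) *For distinct labels $i,j$ of $\Phi$, we have $\Phi L^jK^i-\Phi K^iL^j=\Phi\lambda_c^{ij}\{K,L\}^c$.*

(d) *For a label $j$ of $L$, we have $(\Phi\circ_iL)\circ_jK=\Phi\circ_i(L\circ_jK)$. In particular, $\{L,\omega\}\circ_jK=\{L\circ_jK,\omega\}$.*

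(e) *The product is associative and commutative, and $\{K,-\}$ is a derivation of it. For a label $i$ of $\alpha$, we have $(\alpha\cdot\beta)\circ_iK=(\alpha\circ_iK)\cdot\beta$.*

*Proof.* Part (d) is associativity of composition. Part (e) follows from (N), $\pi_iK^i=\pi_I$ for $K\in V(I)$, and (3.5). Part (c) follows from (3.4) and (3.1).

For (b), start from $M^iK^a=K^aM^i\oplus_{ai}\{K,M\}$. If $\Phi=\omega$, apply $D_a\omega$ and use (3.3). If $\Phi=L$, apply $L^b$ and use (3.2) and then (3.4):
$$\begin{aligned}L^bM^iK^a&=L^bK^aM^i\oplus_{ab}(L\circ_i\{K,M\})\\&=K^aL^bM^i\oplus_{ab}\big(\{K,L\}\circ_iM+L\circ_i\{K,M\}\big).\end{aligned}$$
This is (b).

Antisymmetry in (a) follows from $\oplus_{ab}=\oplus_{ba}$. For $\Phi=\omega$, note that $\{K,\{L,\omega\}\}=D_aD_b\omega\circ L^bK^a$. The identity then follows from (D2) and from (c) applied to $D_aD_b\omega$.

It remains to treat $\Phi=M$. Give $K,L,M$ the output labels $a,b,c$. Their six composites have the same edges, so they lie in one set $Q$ as in Lemma 2.2. By (3.4) and (N), there are two paths from $KLM$ to $MLK$:
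$$\begin{aligned}
LKM&=KLM\oplus_{ab}\{K,L\}M, &\quad KML&=KLM\oplus_{bc}K\{L,M\},\\
LMK&=LKM\oplus_{ac}L\{K,M\}, & MKL&=KML\oplus_{ac}\{K,M\}L,\\
MLK&=LMK\oplus_{bc}\{L,M\}K, & MLK&=MKL\oplus_{ab}M\{K,L\}.
\end{aligned}$$
By (3.4), the group elements on the right path differ from those on the left path by
$$\begin{aligned}
M\{K,L\}-\{K,L\}M&=\nu_c\{\{K,L\},M\}&&\text{in }G_c,\\
\{K,M\}L-L\{K,M\}&=\nu_b\{L,\{K,M\}\}&&\text{in }G_b,\\
K\{L,M\}-\{L,M\}K&=\nu_a\{\{L,M\},K\}&&\text{in }G_a.
\end{aligned}$$
Put $t=\{\{K,L\},M\}+\{L,\{K,M\}\}+\{\{L,M\},K\}$. By Lemma 2.2, $\nu_c(t)$ fixes $MLK$. The action is free and $\nu_c$ is injective, so $t=0$. ∎

## 4. Proof of Theorem A, parts 1, 2, 3 and 5

### 4.1 The operations

For a cubical $n$-form $\Phi$ and a list $I$ of $n$ distinct labels, let $\Phi_I$ be $\Phi$ with its factors labelled in that order.

Let $E(I,J,\dots)$ be an expression that is antisymmetric in each of several lists of prescribed lengths. Write $\sum^\pm_{I,J,\dots}E$ for the sum over all partitions of $\{1,\dots,n\}$ into increasing lists of these lengths, each term multiplied by the sign of the concatenation $IJ\cdots$. A sum involving a negative length is zero. The usual rules for shuffles hold:

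- **(S1)** The sum is antisymmetric, and nested sums combine into a single sum.
- **(S2)** Exchanging adjacent lists $I,J$ under the summation sign multiplies the sum by $(-1)^{|I||J|}$.
- **(S3)** Labelling the first factor $*$ turns $\sum^\pm_{I,J}E(I,J)$ into
$$\sum\nolimits^\pm_{I',J}E(*I',J)+(-1)^{|I|}\sum\nolimits^\pm_{I,J'}E(I,*J'),$$
where the sums run over the remaining labels.

Define
$$\alpha\wedge\beta=\sum\nolimits^\pm_{I,J}\alpha_I\cdot\beta_J,\qquad [K,\Phi]=\sum\nolimits^\pm_{I,J}\{K_I,\Phi_J\},\qquad \iota_K\Phi=\sum\nolimits^\pm_{I,J}\Phi_{*J}\circ_*K_I.$$
Put $\mathcal L_K\omega=[K,\omega]$ and $d=\mathcal L_{\rm id}$, where $\mathrm{id}=\mathrm{id}_{TX}\in\mathcal V^1$. By Lemma 3.2 and (S1), all these operations produce cubical forms.

In the scalar case, $\wedge$, $d$ and $\iota_v$ are the operations of [B, Definition 3.10]. Blohmann inserts $v$ into the last factor with the sign $(-1)^{n+1}$, which is the same by antisymmetry.

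### 4.2 Closure

**Lemma 4.1.** *These operations preserve reduced forms, and they preserve alternating forms.*

*Proof.* Fix distinct labels $i,j$. In the reduced case, call an element a *test element* if it has the form $\lambda^{ij}y$. In the alternating case, call it a test element if it is fixed by the transposition $(ij)$. In both cases test elements are fixed by $(ij)$. By (N), morphisms acting on other labels send test elements to test elements.

Call $\Phi\in F(I)$ or $V(I)$ *null* if, for every $S$, it vanishes on the test elements of $T^{S\sqcup I}X$. As before, this refers to $D_S\Phi$ or to $T^S\Phi$. A cubical form is reduced, respectively alternating, exactly when it is null for all pairs $i,j$. The null elements form a subgroup, and this subgroup contains every difference $\Psi-\Psi\circ(ij)$.

Consider a term of one of the three sums in which $i$ and $j$ belong to the same operand. That operand is null. Prolong the defining expressions $\Phi K^*$, $L^bK^a$, $K^aL^b$ or $D_a\omega\circ K^a$, and evaluate them on a test element. The null operand, or its derivative, is then applied only to test elements. It can therefore be replaced by zero, and the term is null by biadditivity. For products, the same follows from
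$$D_S(\alpha\cdot\beta)=\sum_{S=A\sqcup B}D_A\alpha\cdot D_B\beta.$$

In the remaining terms, $i$ and $j$ belong to different operands. The transposition $(ij)$ pairs these terms into differences $\Psi-\Psi\circ(ij)$, which are null. ∎

### 4.3 Three identities

The identities in this subsection hold for all cubical forms. By Proposition 3.3(a) and (S2), we have $[K,L]=-(-1)^{kl}[L,K]$ and
$$[K,[L,\Phi]]-(-1)^{kl}[L,[K,\Phi]]=[[K,L],\Phi].\tag{4.1}$$

Next, (S3) and Proposition 3.3(d) give
$$\iota_K\iota_L\Phi=\iota_{\iota_KL}\Phi+(-1)^l\sum\nolimits^\pm_{I,J,P}\Phi_{\diamond*P}\,L_J^\diamond K_I^*.$$
Exchanging $K$ and $L$, and using (S2) and the antisymmetry of $\Phi$, gives
$$\iota_L\iota_K\Phi=\iota_{\iota_LK}\Phi+(-1)^{k+kl+1}\sum\nolimits^\pm_{I,J,P}\Phi_{\diamond*P}\,K_I^*L_J^\diamond.$$
Since $k'l'+k+kl+1\equiv l\pmod 2$, Proposition 3.3(c) yields
$$[\iota_K,\iota_L]\Phi-\iota_{[K,L]^\wedge}\Phi=(-1)^l\sum\nolimits^\pm_{I,J,P}\Phi_{\diamond*P}\,\lambda_c^{\diamond*}\{K_I,L_J\}^c.\tag{4.2}$$
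**The right side vanishes if $\Phi$ is reduced.**

Finally, (S3) gives
$$\iota_M[K,\Phi]=\sum\nolimits^\pm_{P,I,J}\{K_{*I},\Phi_J\}\circ_*M_P+(-1)^k\sum\nolimits^\pm_{P,I,J}\{K_I,\Phi_{*J}\}\circ_*M_P.$$
By Proposition 3.3(b), the summand of the second sum is
$$\{K_I,\Phi_{*J}\circ_*M_P\}-\Phi_{*J}\circ_*\{K_I,M_P\}.$$
If $\Phi=\omega$, the summand of the first sum is $\{K_{*I}\circ_*M_P,\omega_J\}$ by (d). If $\Phi=L$, then by (a) and (b) it is
$$\{K_{*I}\circ_*M_P,L_J\}+K_{*I}\circ_*\{L_J,M_P\}.$$
Reordering the lists with (S2), we obtain
$$\iota_M[K,\Phi]=[\iota_MK,\Phi]+(-1)^{km'}\big([K,\iota_M\Phi]-\iota_{[K,M]}\Phi\big)+\delta,\tag{4.3}$$
where $\delta=0$ if $\Phi=\omega$, and $\delta=(-1)^{(k+m')l}\iota_{[L,M]}K$ if $\Phi=L$.

### 4.4 Parts 1 and 3

By Proposition 3.3(e), (S1) and (S2), the wedge product is associative and graded commutative, and $\mathcal L_K$ is a derivation of degree $k$. For $\alpha$ of degree $p$, (S3) also gives
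$$\iota_K(\alpha\wedge\beta)=\iota_K\alpha\wedge\beta+(-1)^{p+pk}\alpha\wedge\iota_K\beta,$$
so $\iota_K$ is a derivation of degree $k'$.

The terms of $d^2\omega=\sum^\pm_{(i),(j),P}D_iD_j\omega_P$ cancel in pairs by (D2). With Lemma 4.1, this proves the CDGA assertions.

If $\xi$ is fixed by $T^m\tau_{T^{n-2}X}$, antisymmetry gives $2D^m\omega(\xi)=0$. So every $\omega\in\Omega_{\rm cub}$ is alternating when $\mathcal O$ has no 2-torsion. This proves part 1.

Equations (4.1)–(4.3) for $\Phi\in\Omega$ say that the operators $\mathcal L_K$ and $\iota_K$ satisfy the three bracket relations of $\mathfrak D$.

As a labelled map, $\mathrm{id}$ is a renaming, so $[\mathrm{id},M]=0$ by (N). Also $\iota_M\mathrm{id}=M$. Hence (4.3) with $K=\mathrm{id}$ gives $[\iota_M,d]=\mathcal L_M$, and (4.1) gives $[\mathcal L_M,d]=0$. This proves part 3, once part 2 is known.

### 4.5 Part 2

Extend the bracket of $\mathfrak D$ by graded antisymmetry. There are four cases of the Jacobi identity.

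*Three elements $\mathbf L$.* This is (4.1).

*Three elements $\mathbf I$.* Equation (4.2) says that the product $(K,L)\mapsto\iota_KL$ on $\mathcal V$ is graded left-symmetric for the shifted degrees. The commutator of such a product satisfies the Jacobi identity.

*Two elements $\mathbf L$.* We need
$$[\mathbf I_M,[\mathbf L_K,\mathbf L_L]]=[[\mathbf I_M,\mathbf L_K],\mathbf L_L]+(-1)^{km'}[\mathbf L_K,[\mathbf I_M,\mathbf L_L]].$$
Its $\mathbf L$-component is (4.3) for $\Phi=L$. Its $\mathbf I$-component is (4.1) for $\Phi=M$, multiplied by $-(-1)^{(k+l)m'}$.

*Two elements $\mathbf I$.* We need
$$[\mathbf L_K,[\mathbf I_M,\mathbf I_L]]=[[\mathbf L_K,\mathbf I_M],\mathbf I_L]+(-1)^{km'}[\mathbf I_M,[\mathbf L_K,\mathbf I_L]].$$
Up to a common sign, its $\mathbf L$-component is $\iota_{[M,L]^\wedge}K=[\iota_M,\iota_L]K$, which is (4.2). Its $\mathbf I$-component is
$$\begin{aligned}[K,[M,L]^\wedge]={}&[[K,M],L]^\wedge+(-1)^{km'}[M,[K,L]]^\wedge\\&-(-1)^{km'}[\iota_MK,L]+(-1)^{(k+m')l'}[\iota_LK,M].\end{aligned}\tag{4.4}$$
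To prove this, rewrite (4.3) as
$$[K,\iota_ML]=\iota_{[K,M]}L+(-1)^{km'}\big(\iota_M[K,L]-[\iota_MK,L]\big)-(-1)^{km'+(k+m')l}\iota_{[L,M]}K.$$
Subtract $(-1)^{m'l'}$ times the same equation with $L$ and $M$ exchanged. The two last terms cancel, because $[M,L]=-(-1)^{lm}[L,M]$ and the integers
$$km'+(k+m')l\qquad\text{and}\qquad m'l'+kl'+(k+l')m+lm$$
have opposite parity. The other terms give (4.4). This proves part 2.

### 4.6 Part 5

Let $k$ be odd. In $[K,K]$, the signed terms indexed by $(I,J)$ and $(J,I)$ are equal. Define $K^{[2]}$ by taking one of them for each unordered partition. This is a cubical form, and $2K^{[2]}=[K,K]$.

For $k>1$, the transposition $(ij)$ fixes no unordered partition that separates $i$ from $j$. The proof of Lemma 4.1 then shows that $K^{[2]}$ is reduced. For $k=1$, linearity gives
$$K_j^bK_i^a\lambda^{ij}=\lambda^{ab}KK=K_i^aK_j^b\lambda^{ij},$$
so again $K^{[2]}\lambda^{ij}=0$.

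In $\mathcal L_K^2\omega=\sum^\pm_{I,J,P}\{K_I,\{K_J,\omega_P\}\}$, pair $(I,J,P)$ with $(J,I,P)$. Proposition 3.3(a) turns the sum into $\mathcal L_{K^{[2]}}\omega$.

In $[K,K^{[2]}]$, each unordered partition into three blocks contributes
$$\pm\big(\{K_I,\{K_J,K_P\}\}+\{K_J,\{K_P,K_I\}\}+\{K_P,\{K_I,K_J\}\}\big),$$
since cyclic permutations of the blocks are even. This vanishes by Proposition 3.3(a). ∎

## 5. Scalars: Theorem A(4) and Theorem C(1)

Assume the scalar case, with scalar multiplication $\kappa:R\times TY\to TY$. Write $r\cdot_ax$ for multiplication in the factor $a$. By naturality it commutes with morphisms acting on other labels.

For $\rho\in T^sR$ and $y\in T^{sa}Y$, the axioms in [B, Definition 2.30] give
$$\lambda^{sa}(r\cdot_au)=r\cdot_s\lambda^{sa}u,\qquad T\kappa(0^sr,y)=r\cdot_ay,\tag{5.1}$$
$$T\kappa(\rho,y)=T\kappa(0^s\pi_s\rho,y)\oplus_{sa}\kappa(\eta\rho,\pi_sy).\tag{5.2}$$
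Here (5.1) restates the first and third axioms. For (5.2), write $T\kappa$ as the $+_s$-sum of its two partial tangent maps [B, Proposition 2.15]. By the second axiom, the partial map in the direction of $R$ contributes
$$0^s\kappa(\pi_s\rho,\pi_sy)+_a\lambda^{sa}\kappa(\eta\rho,\pi_sy),$$
which gives (5.2).

**Lemma 5.1.** *Let $\Phi$ be a morphism $T^IX\to R$, or a morphism $T^IX\to TX$ over $X$. Then $\Phi$ is linear at $i$ if and only if $\Phi(r\cdot_ix)=r\,\Phi(x)$ for all $r$ and $x$.*

*Proof.* If $K$ is linear at $i$, then (5.1) gives
$$\lambda^{sa}K(r\cdot_ix)=K(r\cdot_s\lambda^{si}x)=r\cdot_s\lambda^{sa}Kx=\lambda^{sa}(rKx),$$
and $\lambda$ is monic. For $\omega$, the $R$-linearity of $\eta$ gives
$$\omega(r\cdot_ix)=\eta\,T\omega(r\cdot_s\lambda^{si}x)=r\,\omega(x).$$

Conversely, let $e\in TR$ satisfy $\pi e=0$ and $\eta e=1$. By (5.2), $T\kappa(e,0^sx)=\lambda^{si}x$. Apply $T$ to the homogeneity equation and evaluate at $(e,0^sx)$. For $K$ this gives $K^a\lambda^{si}x=\lambda^{sa}K^ax$. For $\omega$ it gives $D_s\omega(\lambda^{si}x)=\omega(x)$, by (D3). ∎

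This proves Theorem C(1).

For $\omega\in F(J)$ and $K\in V(I)$, put $\omega\cdot K=\kappa(\omega\pi_I,K\pi_J)$. It is homogeneous in every label, so it lies in $V(J\sqcup I)$ by Lemma 5.1. Define
$$\omega\wedge K=\sum\nolimits^\pm_{J,I}\omega_J\cdot K_I.$$
The module axioms follow from those of $\kappa$ and from (S1).

Since $TR\cong R\times R$, the components of $T^S\omega$ are the maps $D_A\omega\circ\pi_{S\setminus A}$ with $A\subset S$. So a null operand can again be replaced by zero on test elements, and the proof of Lemma 4.1 applies to $\omega\wedge K$. Hence $\mathcal V$ is an $\Omega$-module.

Now let $\alpha$ be reduced, with labels $*P$. Let $\rho\in T^PR$ and $y\in T^PT^*X$, where $*$ is the label on which $\kappa$ acts. For $s\in P$, prolong (5.2) by $P\setminus\{s\}$ and apply (3.1). This shows that $\alpha(T^P\kappa(\rho,y))$ is unchanged when $\rho$ is replaced by $0^s\pi_s\rho$. Make this replacement for every $s\in P$. Repeated use of (5.1), followed by Lemma 5.1, gives
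$$\alpha\big(T^P\kappa(\rho,y)\big)=\alpha\big((\pi_P\rho)\cdot_*y\big)=(\pi_P\rho)\,\alpha(y).$$
Taking $\rho=T^P(\omega_J\pi_I)$ and $y=T^P(K_I\pi_J)$, we obtain
$$\alpha_{*P}\circ_*(\omega_J\cdot K_I)=\omega_J\cdot(\alpha_{*P}\circ_*K_I).$$
Summing over $J,I,P$ gives $\iota_{\omega\wedge K}\alpha=\omega\wedge\iota_K\alpha$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C(2)

Here "locally" means after passing to a cover of the domain of the elements concerned.

**Step 1: extension.** Let $B\subset A$, $z\in T^AX$ and $u\in T^{B\sqcup\{c\}}X$, with $\pi_cu=\pi_{A\setminus B}z$. We claim that locally there is $\tilde u\in T^{A\sqcup\{c\}}X$ with
$$\pi_c\tilde u=z,\qquad \pi_{A\setminus B}\tilde u=u.$$
By induction we may assume $A=B\sqcup\{a\}$. Then $(z,u)$ is an element of $T^BT_2X$, and we lift it locally along $T^B\mu_2$.

Adding one edge at a time, we see in particular that $\mu_n$ is locally surjective.

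**Step 2: reduced forms are constant on the fibres of $\mu_n$.** Let $\Phi$ be reduced, and suppose $\mu_nx=\mu_ny$. Write $x|_J$ for the face of $x$ with label set $J$. We modify $x$ so that it agrees with $y$ on each interval $[i,j]\subset[1,n]$, taking the intervals in order of increasing length. They already agree on singletons.

When we reach $[i,j]$ with $i<j$, the two cubes agree on $[i+1,j]$ and on $[i,j-1]$. By Lemma 2.1,
$$y|_{[i,j]}=x|_{[i,j]}\oplus_{ij}u$$
for some $u$. By Step 1, $u$ extends locally to an element $\tilde u$ over $\pi_i\pi_jx$. Replace $x$ by $x\oplus_{ij}\tilde u$.

This changes only faces containing both $i$ and $j$, so it preserves the agreements already achieved. By (3.1), it does not change $\Phi x$. After the last interval we have $x=y$. So $\Phi x=\Phi y$ holds locally for the original cubes, and hence globally, since the topology is subcanonical.

**Step 3: descent.** The target of $\Phi$ is a sheaf. By Steps 1 and 2, $\Phi=\bar\Phi\mu_n$ for a unique morphism $\bar\Phi$ on $T_nX$.

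The map $\mu_n$ commutes with permutations, base points and scalar multiplication in each factor. So $\bar\Phi$ is antisymmetric and homogeneous, and it lies over $X$ in the vector-valued case.

For additivity, lift $(v_2,\dots,v_n)$ locally to a cube $z$. By Step 1, extend $z$ by $v_1$ and by $v_1'$ to cubes $x$ and $x'$. Then $x+_1x'$ has edges $(v_1+v_1',v_2,\dots,v_n)$, and Lemma 3.1 applies. Thus $\bar\Phi$ is a de Rham form.

Conversely, the pullback of a de Rham form is antisymmetric and homogeneous, hence cubical by Lemma 5.1. It is reduced because the $i$-th edge of $\lambda^{ij}y$ is zero. ∎

## 7. Proof of Theorem B

For a $\Bbbk$-algebra $B$, put $B_I=B[\varepsilon_i:i\in I]/(\varepsilon_i^2)$. Then $T^IX(B)=X(B_I)$, and scalars act by rescaling the $\varepsilon_i$. For $N=\{1,\dots,n\}$, the map $\mu_n$ is induced by the quotient $B_N\to\bar B_N=B_N/(\varepsilon_i\varepsilon_j)$. Vector fields are derivations, and their bracket is the commutator by Proposition 3.3(a).

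**Part 1.** Let $t$ be the coordinate on $\mathbb A^1$, and put $\omega=DDt$. By Lemma 3.1, it is linear at both labels. By (D2), it is symmetric, and hence antisymmetric over $\mathbb F_2$. So $\omega\in\Omega^2_{\rm cub}$, and $\omega\lambda=Dt$.

For $v=\partial_t$ and $w=t\partial_t$, equation (4.2) gives
$$[\iota_v,\iota_w]\omega=[v,w](t)=1\ne0.$$

**Part 2.** Pullbacks of reduced forms are reduced, so one implication follows from (4.2).

For the converse, let $\omega$ have degree $n\ge2$, and let $I=\{0,1,\dots,n-2\}$. Let $y:A\to B_I$ be any $B$-point of $T^IX$. Put $C=B[[t_0,\dots,t_{n-2}]]$ and $Y=\operatorname{Spec}C$. Let $q:C\to B_I$ be the quotient $t_i\mapsto\varepsilon_i$, viewed as a $B$-point of $T^IY$.

The ring $C$ is complete with respect to $\ker q$. By formal smoothness, $y$ lifts to a homomorphism $A\to C$. This gives $f:Y\to X$ with $T^If(q)=y$.

Take $v=\partial/\partial t_0$ and $w=t_0v$. Then $[v,w]=v$, and the prolongation of $v$ sends $\pi_0q$ to $q$. By (4.2), the value of $[\iota_v,\iota_w]f^*\omega$ at $\pi_0q$ is $\omega(\lambda y)$. This vanishes by assumption. Since $y$ was arbitrary, $\omega$ is reduced.

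**Part 3.** By formal smoothness, $\mu_2$ has a section. By Theorem C, each reduced form is $\Phi=\bar\Phi\mu_n$ for a de Rham form $\bar\Phi$. We claim that $\Phi$ is alternating if and only if $\bar\Phi$ vanishes on every diagonal $\Delta_{ij}:T_{n-1}X\to T_nX$.

If $\xi\in T^ST^nX$ is fixed by $(ij)$, then $T^S\mu_n(\xi)$ factors through $T^S\Delta_{ij}$. This proves "if".

Conversely, a $B$-point of the diagonal is a homomorphism from $A$ to the ring of invariants $\bar B_N^{(ij)}$. The map $B_N^{(ij)}\to\bar B_N^{(ij)}$ is surjective with nilpotent kernel. By formal smoothness, the point lifts to a cube fixed by $(ij)$, on which $\Phi$ vanishes. This proves the claim.

The module $\Omega^1_{A/\Bbbk}$ is finitely generated and projective, and $TX$ is the vector bundle dual to it. The claim therefore gives
$$\Omega^n_{\rm alt}\cong\Omega^n_{A/\Bbbk},\qquad \mathcal V^n_{\rm alt}\cong\operatorname{Hom}_A(\Omega^1_{A/\Bbbk},\Omega^n_{A/\Bbbk})=\operatorname{Der}_\Bbbk(A,\Omega^n_{A/\Bbbk}).$$
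The cubical form $a_0\,da_1\wedge\dots\wedge da_n$ descends to $a_0\det\big(da_r(v_s)\big)$, so it corresponds to the Kähler form with the same name. Hence the first isomorphism respects products and $d$.

The last step is the argument of Frölicher and Nijenhuis. Under the second isomorphism, $K$ corresponds to the derivation $\mathcal L_K|_A$. The operator $\iota_M$ vanishes on $A$ and restricts to the module map $M$ on $\Omega^1_{A/\Bbbk}$.

Let $\partial$ be a $\Bbbk$-linear graded derivation of degree $n$, and put $\mathcal V^j_{\rm alt}=0$ for $j<0$. There is a unique $K\in\mathcal V^n_{\rm alt}$ such that $\partial-\mathcal L_K$ vanishes on $A$. This difference is $A$-linear, so it agrees on $\Omega^1_{A/\Bbbk}$ with $\iota_M$ for a unique $M\in\mathcal V^{n+1}_{\rm alt}$. Degrees 0 and 1 generate the algebra, so $\partial=\mathcal L_K+\iota_M$. Thus the action of $\mathfrak D$ is a bijection onto the graded derivations. ∎
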